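\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Exponential inequalities in survey sampling:\\
a short proof for conditional Poisson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the Bennett/Bernstein
inequality of Bertail and Cl\'emen\c{c}on for rejective sampling, whose
variance term is H\'ajek's asymptotic variance $\sigma_N^2$. Their change of
measure and their two Berry--Esseen type theorems are replaced by an
elementary inequality for one Bernoulli variable and a double counting
identity. The unspecified universal constant becomes $\sqrt{1+3\pi}<3.23$,
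and no assumption on the design is needed. For data of constant sign, we obtain
the bound exactly as stated in their 2016 preprint. For data of both signs,
that statement is false: its range parameter has to be doubled. We prove the
corrected bound and show that no factor smaller than $2$ would do.
\\
\textbf{AMS subject classification:} 60E15, 62D05.\newline
\textbf{Keywords and phrases:} Bennett inequality; rejective sampling; Poisson
sampling; Horvitz--Thompson estimator; Fourier inversion.
\end{abstract}

\section{Introduction}

For sums of bounded independent variables, Bennett's inequality \cite{Bennett}
takes a few lines: one bounds the Laplace transform of each term and
multiplies. Survey samples of fixed size are harder, because the terms of the
Horvitz--Thompson estimator \cite{HT} are then dependent. Simple random sampling
without replacement (\textsc{SWOR}) is treated in \cite{Hoeffding},
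\cite{Serfling} and \cite{BM}. With unequal weights, negative dependence
yields tail bounds for many designs, see \cite{PP} and \cite{CG}, but these
bounds miss the variance reduction gained by fixing the sample size. For
rejective sampling, the reduced asymptotic variance was identified by H\'ajek
\cite{Hajek}, and sharp nonasymptotic covariance bounds were recently obtained
in \cite{CC}. Tail bounds involving H\'ajek's variance are due to Bertail and
Cl\'emen\c{c}on \cite{BC16,BC19}. In \cite{BC16}, the tail is written as a ratio
of two probabilities under Poisson sampling. The denominator is handled by an
Edgeworth expansion from \cite{DPR}. The numerator is handled by an Esscher
transform in the manner of \cite{Talagrand}, followed by a Berry--Esseen bound
under the new measure.

The purpose of this article is to prove their main result, Theorem 4 in
\cite{BC16}, in the same way as Bennett's inequality itself. We keep the ratio,
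and express the constraint on the sample size by a Fourier integral. This is a
classical device, see \cite{Bartlett}, and \cite{ER}, \cite{Robinson} for its use
in finite population sampling. The ingredient which we believe to be new is
Lemma \ref{lem:unit}: at a complex argument, the Laplace transform of a centered
Bernoulli variable obeys Bennett's bound minus a damping term that does not
depend on the real part. Multiplying these bounds settles the numerator. The
denominator only requires the known fact that an integer mean of a Bernoulli sum
is a mode \cite{Darroch}, of which we include a short proof. No normal
approximation is used, and the proof relies on none of the results just cited.

The statement in \cite{BC16} needs one correction. Its range parameter
$\max_j|x_j|/p_j$ is valid when the data $x_j$ have a common sign, but must be
doubled in general (Proposition \ref{prop:two}). Our theorem contains both cases.
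All numbering and comments refer to the preprint \cite{BC16}. We have not been
able to check the full text of the journal version \cite{BC19}. As we recall it,
its statement does carry a factor $2$, and we claim no priority for this
correction.

Section \ref{sec:background} sets out the notation, and section \ref{sec:prelim}
proves the inequality for one Bernoulli variable. The tail bounds are established
in section \ref{sec:main} and carried over to nearby designs in section
\ref{sec:ext}. Section \ref{sec:concl} concludes, and the remaining proofs are in
the Appendix. The complete proof of the main theorem consists of Lemmas
\ref{lem:unit}--\ref{lem:num} and Chernoff's bound.

\section{Background and Preliminaries}\label{sec:background}

We write $\II\{\cdot\}$ for an indicator, $\#s$ for the cardinality of a set $s$
and $\ii$ for the imaginary unit. For $u\geq0$, we set
\[
\phi(u)=e^u-1-u,\qquad H(u)=(1+u)\log(1+u)-u.
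\]

\subsection{Poisson and rejective schemes}

Let $p_1,\ldots,p_N\in\,]0,1[$ have an integer sum $n$, and put $q_j=1-p_j$. The
\textit{Poisson scheme} is a vector $(\epsilon_1,\ldots,\epsilon_N)$ of
independent Bernoulli variables with means $p_j$. It selects the sample
$s\subset\{1,\ldots,N\}$ with probability
$P_N(s)=\prod_{j\in s}p_j\prod_{j\notin s}q_j$. Its size $K=\sum_j\epsilon_j$ has
mean $n$ and variance
\[
d_N=\sum_{j=1}^Np_jq_j.
\]
The \textit{rejective scheme} $(\epsilon_1^*,\ldots,\epsilon_N^*)$ of size $n$
with canonical parameter $(p_1,\ldots,p_N)$ is the Poisson scheme conditioned on
$K=n$. Its inclusion probabilities are $\pi_j=\EE[\epsilon^*_j]$.

\subsection{Estimators and asymptotic variance}

Given real numbers $x_1,\ldots,x_N$, the total $S_N=\sum_jx_j$ is estimated by
\[
\widehat S_{\mathbf p}=\sum_{j=1}^N\frac{\epsilon_j^*}{p_j}x_j
\qquad\text{or by}\qquad
\widehat S_{\boldsymbol\pi}=\sum_{j=1}^N\frac{\epsilon_j^*}{\pi_j}x_j,
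\]
the latter being the Horvitz--Thompson estimator. H\'ajek's variance $\sigma_N^2$
is defined by
\[
\theta_N=\frac1{d_N}\sum_{j=1}^Nq_jx_j,\qquad
b_j=\frac{x_j}{p_j}-\theta_N,\qquad
\sigma_N^2=\sum_{j=1}^Np_jq_jb_j^2.
\]
We assume $\sigma_N>0$, since otherwise $\widehat S_{\mathbf p}=S_N$. Two range
parameters will appear:
\[
A_N=\max_j\frac{|x_j|}{p_j},\qquad B_N=\max_j|b_j|.
\]
Since $\theta_N$ is the average of the $x_j/p_j$ with weights $p_jq_j/d_N$, we have
\begin{equation}\label{eq:AB}
B_N\leq2A_N,\qquad\text{and}\qquad B_N\leq A_N\ \text{ if the $x_j$ have a common sign.}
\end{equation}

\section{Preliminary Results}\label{sec:prelim}

For $y=0$, the following lemma is the usual first step towards Bennett's
inequality under Poisson sampling. The term in $y$ is what allows us to condition
on the sample size.

\begin{lemma}\label{lem:unit}\textsc{(One unit)}
Let $\epsilon$ be a Bernoulli variable with mean $p=1-q$. For all real $u$ and $y$,
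\[
\left|\EE\,e^{(u+\ii y)(\epsilon-p)}\right|
\leq1+pq\left(\phi(|u|)-\sin^2(y/2)\right).
\]
\end{lemma}

\begin{proof}
Replacing $(\epsilon,p,u,y)$ by $(1-\epsilon,q,-u,-y)$ if necessary, we may assume
$u\geq0$. Put $w=\sin^2(y/2)$ and
$m=\EE\,e^{u(\epsilon-p)}=qe^{-pu}+pe^{qu}$. Using
$\sqrt{m^2-a}\leq m-a/(2m)$ and then $m\leq e^{qu}$, we get
\[
\left|\EE\,e^{(u+\ii y)(\epsilon-p)}\right|
=\sqrt{m^2-4pq\,e^{(q-p)u}w}\;\leq\;m-2pq\,e^{-pu}w.
\]
The moments of $\epsilon-p$ of order at least $2$ are at most $pq$, and the third
equals $pq(1-2p)$. Expanding the exponential therefore gives
\[
m\leq1+pq\left(\phi(u)-pu^3/3\right).
\]
It remains to check that $pu^3/3+2e^{-pu}w\geq w$. With $z=pu$, we have
$pu^3\geq z^3w$ and $e^{-z}\geq1-z+z^2/2-z^3/6$, so that
\[
pu^3/3+2e^{-pu}w\geq\left(z^3/3+2e^{-z}\right)w\geq\left(1+(1-z)^2\right)w\geq w.
\qedhere
\]
\end{proof}

\section{Main Results - Tail Bounds under Rejective Sampling}\label{sec:main}

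As in \cite{BC16}, we deal with $\widehat S_{\mathbf p}$ first, and then deduce a
bound for $\widehat S_{\boldsymbol\pi}$.

\begin{theorem}\label{thm:main}
Let $C=\sqrt{1+3\pi}$. For every rejective scheme, every $c\geq B_N$ and every $t>0$,
\begin{align*}
\PP\left\{\widehat S_{\mathbf p}-S_N>t\right\}
&\leq C\exp\left(-\frac{\sigma_N^2}{c^2}\,H\left(\frac{ct}{\sigma_N^2}\right)\right)\\
&\leq C\exp\left(-\frac{t^2}{2\left(\sigma_N^2+ct/3\right)}\right).
\end{align*}
By \eqref{eq:AB}, one may always take $c=2A_N$, and one may take $c=A_N$ when the
$x_j$ have a common sign.
\end{theorem}

Theorem 4 in \cite{BC16} asserts these bounds with $c=A_N$ and an unspecified
universal $C$, provided that $d_N$ exceeds a universal constant and that
$d_N^*=\sum_j\pi_j(1-\pi_j)\geq1$. Neither condition is needed here. The lower
tail is obtained by changing $x_j$ into $-x_j$.

\begin{proof}
Set $Z=\sum_jb_j(\epsilon_j-p_j)$. On the event $K=n$, the term in $\theta_N$
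vanishes and $Z=\sum_j\epsilon_jx_j/p_j-S_N$. By Markov's inequality, for every
$\lambda>0$,
\begin{equation}\label{eq:ratio}
\PP\left\{\widehat S_{\mathbf p}-S_N>t\right\}
\leq e^{-\lambda t}\;\frac{\EE\left[e^{\lambda Z}\,\II\{K=n\}\right]}{\PP\{K=n\}}.
\end{equation}
The two terms of this ratio are bounded by the following lemmas, proved in the
Appendix.

\begin{lemma}\label{lem:den}
We have $\PP\{K=n\}\geq1/\sqrt{1+12d_N}$.
\end{lemma}

\begin{lemma}\label{lem:num}
For all $\lambda>0$ and $c\geq B_N$,
\[
\EE\left[e^{\lambda Z}\,\II\{K=n\}\right]
\leq\frac{C}{\sqrt{1+12d_N}}\exp\left(\frac{\sigma_N^2}{c^2}\,\phi(\lambda c)\right).
\]
\end{lemma}

Hence \eqref{eq:ratio} is at most
$C\exp(-\lambda t+\sigma_N^2\phi(\lambda c)/c^2)$. The choice
$\lambda=c^{-1}\log(1+ct/\sigma_N^2)$ gives the first bound. The second follows
from the standard inequality $H(u)\geq u^2/(2+2u/3)$.
\end{proof}

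\begin{remark}\textsc{(Change of measure)}
The proof of Lemma 5 in \cite{BC16} uses that the Esscher transform does not
decrease the variance of $K$. This can fail: when all $p_j=1/2$, every nontrivial
tilt decreases it. Lemma \ref{lem:unit} avoids the issue. The factor $e^{-pu}$ in
its proof is the damping lost by tilting, and this loss is paid for by the term
$pu^3/3$, which Bennett's argument normally discards.
\end{remark}

The proof of Lemma 4 in \cite{BC16} also uses the bound
$|b_j(\epsilon_j-p_j)|\leq A_N$, which can fail for data of both signs. The next
result, which is not needed for Theorem \ref{thm:main}, shows that the statement
itself is then affected, and that $c=2A_N$ is the best possible repair.

\begin{proposition}\label{prop:two}
Let $0<\kappa<2$ and $C',D>0$. There exist a \textsc{SWOR} design with
$d_N=d_N^*\geq D$, real numbers $x_j$ and $t>0$ such that
\[
\PP\left\{\widehat S_{\mathbf p}-S_N>t\right\}
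>C'\exp\left(-\frac{t^2}{2\left(\sigma_N^2+\kappa A_Nt/3\right)}\right).
\]
\end{proposition}

We now turn to the Horvitz--Thompson estimator.

\begin{theorem}\label{thm:HT}
Set $M_N=(2/d_N)\max_{\#s=n}\sum_{j\in s}|x_j|/\pi_j$. For every rejective scheme:
\begin{itemize}
\item[(i)] $|\widehat S_{\boldsymbol\pi}-\widehat S_{\mathbf p}|\leq M_N$ almost surely;
\item[(ii)] for $t>M_N$, the probability $\PP\{\widehat S_{\boldsymbol\pi}-S_N>t\}$
satisfies both bounds of Theorem \ref{thm:main}, with $t-M_N$ in place of $t$.
\end{itemize}
\end{theorem}

Both results are proved in the Appendix. Theorem \ref{thm:HT} corresponds to
Theorem 5 in \cite{BC16}, where the shift is the larger quantity
$(6/d_N)\sum_{j=1}^N|x_j|/\pi_j$. The bounds printed there also multiply $t-M_N$
by $N/\sqrt n$. This appears to be left over from a normalization, as they are
deduced from Theorem 4 there, which has no such factor.

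\section{Extensions to other sampling schemes}\label{sec:ext}

The transfer argument of \cite[section 5]{BC16} applies unchanged. Let $R_N$ be the
law of the rejective sample and $\widetilde R_N$ any other design. The
probabilities they give to a set of samples differ by at most
$\frac12\sum_s|\widetilde R_N(s)-R_N(s)|$. The tail bounds of Theorems
\ref{thm:main} and \ref{thm:HT} therefore hold under $\widetilde R_N$, for the
same weights $1/p_j$ and $1/\pi_j$, once this quantity is added to them.

\section{Conclusion}\label{sec:concl}

Under rejective sampling, Bennett's inequality holds with H\'ajek's variance, up
to a factor less than $3.23$ and whatever the design. The dependence created by
fixing the sample size is removed by a single integral, inside which the units can
be treated one at a time, as in the independent case.

\section*{Appendix - Technical Proofs}

\subsection*{Proof of Lemma \ref{lem:den}}

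We first show that $n$ is a mode of $K$. This is a case of Darroch's theorem
\cite{Darroch}; the double counting below is modeled on H\'ajek's comparison of
$\pi_j$ with $p_j$ in \cite[section 5]{Hajek}. Put $U(s)=\sum_{h\in s}q_h$. For
$h\notin r$ we have $P_N(r\cup\{h\})q_h=P_N(r)p_h$, so that, for $0\leq k<N$,
\begin{equation}\label{eq:count}
\PP\{K=k+1\}=\sum_{\#s=k+1}P_N(s)\sum_{h\in s}\frac{q_h}{U(s)}
=\sum_{\#r=k}P_N(r)\sum_{h\notin r}\frac{p_h}{U(r\cup\{h\})}.
\end{equation}
Moreover, since $\sum_hp_h=n$,
\begin{equation}\label{eq:balance}
\sum_{h\notin r}p_h=U(r)+n-\#r.
\end{equation}
If $k\geq n$, the last inner sum in \eqref{eq:count} is thus at most $1$, and
$\PP\{K=k+1\}\leq\PP\{K=k\}$. The same argument for the variables $1-\epsilon_j$
covers the values below $n$. Hence $\rho=\PP\{K=n\}$ is the largest atom of $K$.

We conclude by a standard comparison of the largest atom with the variance, see
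\textit{e.g.} \cite{BMM}. Let $\xi$ be uniform on $[-1/2,1/2]$ and independent of
$K$. The density of $Y=K-n+\xi$ is at most $\rho$, so
$\PP\{|Y|>y\}\geq1-2\rho y$ and
\[
d_N+\frac1{12}=\EE[Y^2]\geq\int_0^{1/(2\rho)}2y(1-2\rho y)\,dy=\frac1{12\rho^2}.
\]
This is the claimed bound. \qed

\subsection*{Proof of Lemma \ref{lem:num}}

We have $\II\{K=n\}=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii y(K-n)}dy$ and
$K-n=\sum_j(\epsilon_j-p_j)$. By independence, Lemma \ref{lem:unit} and
$1+a\leq e^a$,
\begin{align*}
\EE\left[e^{\lambda Z}\,\II\{K=n\}\right]
&=\frac1{2\pi}\int_{-\pi}^\pi\prod_{j=1}^N\EE\,e^{(\lambda b_j+\ii y)(\epsilon_j-p_j)}\,dy\\
&\leq J\exp\Big(\sum_{j=1}^Np_jq_j\,\phi(\lambda|b_j|)\Big),
\end{align*}
where $J=\frac1{2\pi}\int_{-\pi}^\pi e^{-d_N\sin^2(y/2)}dy$. Since $\phi(u)/u^2$ is
increasing, $\phi(\lambda|b_j|)\leq b_j^2\phi(\lambda c)/c^2$, and the exponent is
at most $\sigma_N^2\phi(\lambda c)/c^2$. Finally $J\leq1$, and
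$|\sin(y/2)|\geq|y|/\pi$ on $[-\pi,\pi]$ gives $J\leq\frac12\sqrt{\pi/d_N}$. Hence
$(1+12d_N)J^2\leq1+3\pi=C^2$. \qed

\subsection*{Proof of Proposition \ref{prop:two}}

As $u\to0$, we have $H(u)=u^2/2-u^3/6+O(u^4)$ and
$u^2/(2+\kappa u/3)=u^2/2-\kappa u^3/12+O(u^4)$. We can thus fix a rational $u>0$
such that
\begin{equation}\label{eq:gap}
H(u)<\frac{u^2}{2+\kappa u/3}.
\end{equation}
(For $\kappa=1$, one can take $u=1$, since $2\log2-1<3/7$.) Let $\mu$ be a positive
integer such that $k=(1+u)\mu$ is an integer, and put $t=2u\mu-1$. For $n>\mu$, take
$N=n^2$ and $p_j=1/n$, with $x_j=1/n$ for $j\leq\mu n$ and $x_j=-1/n$ otherwise.
Then
\[
A_N=1,\qquad d_N=d_N^*=n-1,\qquad
\sigma_N^2=4(n-1)\frac\mu n\left(1-\frac\mu n\right)\leq4\mu.
\]
Moreover $\widehat S_{\mathbf p}-S_N=2(W-\mu)$, where $W$ is the number of sampled
units among the first $\mu n$. As $n\to\infty$, the hypergeometric variable $W$
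converges in law to a Poisson variable with mean $\mu$. By Stirling's formula,
\[
\liminf_{n\to\infty}\PP\left\{\widehat S_{\mathbf p}-S_N>t\right\}
\geq e^{-\mu}\frac{\mu^k}{k!}=\exp\left(-\mu H(u)+O(\log\mu)\right)
\]
as $\mu\to\infty$. On the other hand, for every $n>\mu$, the right-hand side in the
proposition is at most
\[
C'\exp\left(-\frac{t^2}{8\mu+2\kappa t/3}\right)
=\exp\left(-\frac{\mu u^2}{2+\kappa u/3}+O(1)\right).
\]
By \eqref{eq:gap}, it suffices to take $\mu$ large, and then $n$ large. \qed

\subsection*{Proof of Theorem \ref{thm:HT}}

Fix $j$, and put $\alpha=\PP\{K-\epsilon_j=n\}$ and
$\beta=\PP\{K-\epsilon_j=n-1\}>0$, so that
$p_j/\pi_j=p_j+q_j\alpha/\beta$. Identity \eqref{eq:count} holds for any Poisson
scheme. Applied with $k=n-1$ to the population without unit $j$, it shows that
$\alpha/\beta$ is a weighted average, over the sets $r$ of size $n-1$ not containing
$j$, of the quantities
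\[
\sum_{h\notin r\cup\{j\}}\frac{p_h}{U(r\cup\{j\})}\times\frac{U(r\cup\{j\})}{U(r\cup\{h\})}.
\]
By \eqref{eq:balance}, the first factors sum to $1$. Again by \eqref{eq:balance},
every set $s$ of size $n$ satisfies
$2U(s)=\sum_{h\in s}q_h+\sum_{h\notin s}p_h\geq d_N$. The numerator and denominator
of the second factor are thus at least $d_N/2$, and they differ by less than $1$.
That factor therefore lies in $[(1+2/d_N)^{-1},\,1+2/d_N]$. By averaging, so do
$\alpha/\beta$ and $p_j/\pi_j$, and hence also $\pi_j/p_j$. It follows that
\[
\left|\frac1{\pi_j}-\frac1{p_j}\right|=\frac1{\pi_j}\left|1-\frac{\pi_j}{p_j}\right|
\leq\frac2{d_N\pi_j}.
\]
Multiplying by $|x_j|$ and summing over the sample gives (i). Assertion (ii) follows
from (i) and Theorem \ref{thm:main}. \qed

\end{document}
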